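# Non-magnetic impurities close the gap of two dimensional s-wave superconductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogolubov–de Gennes equations of a disordered s-wave superconductor on the square lattice are treated analytically, with self-consistency imposed at every site. We prove that at weak coupling the quasiparticle gap is destroyed by arbitrarily weak and arbitrarily dilute non-magnetic impurities of continuously distributed strength. The integrated density of states is $\exp(-E^{-1+o(1)})$ as $E\to0$, while the mean gap parameter and the superfluid density stay positive. The low-lying states are produced by rare regions in which the impurity potential turns the metal into a Dirac semimetal. For unitary scatterers at half filling the gap vanishes at every concentration if $J\le1.5t$, and survives at every concentration if $J>4t$.

## I. Introduction

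Potential scatterers preserve time reversal symmetry, and Anderson's argument [1] shows that they leave an s-wave superconductor gapped as long as the gap parameter is uniform. A self-consistent gap parameter is not uniform. Whether the spectrum then has a gap is a question about the nonlinear Bogolubov–de Gennes (BdG) equations.

Xiang and Wheatley [2] studied these equations on small lattices, replacing the gap parameter by its spatial average. They reported that the s-wave gap closes above a critical concentration $x_c$ that depends on the range of the impurity potential. Ghosal, Randeria and Trivedi [3,4] imposed self-consistency at every site, found a gap at all disorder strengths, and rejected the closure found in Ref. [2]. Later simulations also show a hard gap [5]. Ref. [3] left two points open: an exponentially small tail could not be excluded, and weak coupling could not be reached.

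Analytic work has found tails near the gap edge of diffusive superconductors [6–8]. Tails down to zero energy were obtained from rare regions of *magnetic* impurities [9]. The rigorous Lifshitz tails of Ref. [10] concern a gap parameter that is prescribed, not self-consistent.

In this paper we determine the low-energy density of states of the self-consistent problem. The model is that of Ref. [2] with on-site pairing, on a periodic lattice of $N=L^2$ sites:

$$
H=h\tau_3+\Delta\tau_1,\qquad h=T+V-\mu,\qquad V_r=V_0\lambda_r+V_1\sum_{|e|=1}\lambda_{r+e}. \tag{1}
$$

Here $T$ is nearest-neighbor hopping with $t=1$, the $\tau_i$ are Nambu matrices, and $\mu$ is fixed. The strengths $\lambda_r$ are bounded, independent and identically distributed. In Ref. [2], $\lambda_r=1$ with probability $x$ and $\lambda_r=0$ otherwise. At zero temperature the real gap parameter obeys

$$
\Delta_r=\frac J4\,{\rm tr}\,[\tau_1({\rm sgn}\,H)_{rr}], \tag{2}
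$$

so that $|\Delta_r|\le J/2$. Refs. [3,4] also add to $V_r$ the Hartree shift $-\frac J2(n_r-1)=\frac J4{\rm tr}[\tau_3({\rm sgn}H)_{rr}]$. We include it only where stated.

Let $u=V_0+4V_1$. We use two conditions on the disorder.

**(A)** The support of $\lambda_r$ contains a point $\lambda_0$ with $|\mu-u\lambda_0|<4$.

**(B)** In addition, $|V_0|>4|V_1|$, and the distribution of $\lambda_r$ has a component whose density is bounded below near $\lambda_0$.

For $|\mu|<4$, condition (A) covers the model of Ref. [2] at every $x<1$. Condition (B) covers the box disorder of Refs. [3,4] of any width. It also covers impurities of any concentration $x>0$ with strengths spread uniformly over $[0,1]$, provided $|V_0|>4|V_1|$.

Let $\mathcal N(E)$ be the disorder average of the fraction of eigenvalues of $H$ lying in $[-E,E]$. Our main result is that under (B) there is a $J_*>0$ such that, for $0<J<J_*$, the mean field ground state satisfies

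$$
\exp\!\Big[-\frac{C\ln^6(1/E)}{E}\Big]\ \le\ \mathcal N(E)\ \le\ 2\exp\!\Big[-\frac cE\Big] \tag{3}
$$

for all small $E$ and all $L\ge L_0(E)$. Throughout, $c$ and $C$ are positive constants independent of $E$ and $L$.

Sec. II A treats the gap parameter and the superfluid density, and Sec. II B the density of states. Sec. III gives our conclusions.

## II. Method and results

We use two standard locality properties of bounded nearest-neighbor Hamiltonians.

- If the Hamiltonians converge site by site, so do the matrix elements of their resolvents at non-real energy. This follows by polynomial approximation.
- At distance $\gamma$ from the spectrum, the resolvent obeys the Combes–Thomas bound $C\gamma^{-1}e^{-c\min(\gamma,1)|r-r'|}$ [11].

### A. Gap parameter and superfluid density

#### 1. The pairing kernel

Let $R(\omega)=(H-i\omega)^{-1}$ and

$$
K_{rr'}=\frac1{2\pi}\int_0^\infty{\rm tr}\,[R_{rr'}(R_{rr'})^\dagger]\,d\omega\ \ge0 . \tag{4}
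$$

At $\Delta=0$ this is the usual kernel of the linearized gap equation. We need it at the actual $\Delta$. From $\{\tau_1,H\}=2\Delta$ we obtain

$$
2R\Delta R^\dagger=\tau_1R^\dagger+R\tau_1 , \tag{5}
$$

and, for every normalized eigenvector $\Psi_n$ with energy $E_n$,

$$
\langle\Psi_n,\Delta\Psi_n\rangle\le|E_n|. \tag{6}
$$

Suppose $H$ is invertible. Since ${\rm sgn}H=\pi^{-1}\int_0^\infty(R+R^\dagger)d\omega$, the trace of the $rr$ block of (5) turns (2) into

$$
\Delta_r=J\sum_{r'}K_{rr'}\Delta_{r'} . \tag{7}
$$

For a real function $f$ on the lattice, the frequency integral and the symmetry $\tau_2H\tau_2=-H$ give

$$
\langle f,Kf\rangle=\sum_{E_n,E_m>0}\frac{|\langle\Psi_n,f\Psi_m\rangle|^2}{E_n+E_m}. \tag{8}
$$

The mean field energy is $\mathcal E=\sum_r|\Delta_r|^2/J-\frac12{\rm Tr}|H|$. By (8), its second order change under $\Delta\to\Delta+if$ is $\langle f,(J^{-1}-K)f\rangle$. For a phase twist $f=\theta\Delta$, Eq. (7) makes this equal to

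$$
\tfrac12\sum_{r,r'}K_{rr'}\Delta_r\Delta_{r'}(\theta_r-\theta_{r'})^2 . \tag{9}
$$

Call a solution of (2) **stable** if $\Delta\ge0$, $H$ is invertible, and $K\le1/J$ as a quadratic form. By (6) and (9), every solution that is positive at all sites is stable.

The ground state can also be chosen stable. Allow $\Delta$ to be complex and put $g=(h-i\omega)^{-1}$, a symmetric matrix. The Cauchy–Binet formula gives

$$
|\det(H-i\omega)|=\det(h^2+\omega^2)\,\Big|\sum_{|S|=|S'|}|\det g_{SS'}|^2\prod_{r\in S}\Delta_r\prod_{r'\in S'}\Delta^*_{r'}\Big| .
$$

Also $\frac12{\rm Tr}|H|=\pi^{-1}\int_0^\infty\ln|\det(H/\omega-i)|\,d\omega$. Replacing $\Delta$ by $|\Delta|$ therefore cannot raise $\mathcal E$, and there is a minimizer with $\Delta\ge0$.

If this minimizer had zero modes, by (6) they would form the space $(\ker h\cap\ker\Delta)\otimes\mathbb C^2$. Changing $\Delta_r$ by $\pm s$ at a site of their support would split them linearly and lower $\mathcal E$ for one sign. So $H$ is invertible. The first and second variations then give (2) and $K\le1/J$.

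#### 2. Typical regions

Assume (A). There are $\delta_0>0$ and $\ell_0$ with the following property: *if $|\lambda_r-\lambda_0|\le\delta_0$ throughout a square of side $\ell_0$, then every stable solution has $\Delta_r>\delta_0$ somewhere in that square.*

If not, there is a sequence of stable solutions whose Hamiltonians converge site by site to the clean normal metal $(T+u\lambda_0-\mu)\tau_3$. By Fatou's lemma its kernel $K^0$ satisfies $\sum_{r,r'\in S}K^0_{rr'}\le|S|/J$ for every finite set $S$. Letting $S$ grow gives $\sum_{r'}K^0_{rr'}\le1/J$. But this sum equals $\frac12(|T+u\lambda_0-\mu|^{-1})_{rr}$, which is infinite because of the Cooper logarithm.

For neighboring sites, the expansion $R=i/\omega+H/\omega^2+O(\omega^{-3})$ gives $K_{rr'}\ge\kappa>0$, uniformly in the disorder. Hence $\Delta_r\ge J\kappa\Delta_{r'}$ by (7).

Divide the lattice into blocks with sides between $\ell$ and $2\ell$. Call a block *good* if it contains a square of the kind above. Blocks are independent, and we fix $\ell$ so large that the probability $p_b$ of a bad block is as small as needed below. Then

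$$
\Delta_r\ge\delta:=\delta_0\min(1,J\kappa)^{4\ell}\quad\text{on every good block and every site adjacent to one.} \tag{10}
$$

The spatial mean $\bar\Delta$ is thus bounded away from zero with probability tending to one.

We measure the superfluid density $\rho_s$ by the phase stiffness. This is the minimum of (9) with $\theta=0$ on one column and $\theta=1$ on the opposite column. Amplitude changes do not mix in at this order, because $\mathcal E$ is even in ${\rm Im}\,\Delta$.

In supercritical site percolation, a square of side $L$ has at least $cL$ disjoint crossings with probability tending to one [12]. So $k\ge cL$ disjoint paths through good blocks join the two columns. Their lengths $l_i$ sum to at most $L^2$. Keeping only these bonds in (9),

$$
\rho_s\ge\kappa\delta^2\sum_i l_i^{-1}\ge\kappa\delta^2k^2/L^2\ge c .
$$

#### 3. Weak potentials that produce a Dirac semimetal

A Dirac semimetal has no Cooper instability at weak coupling [13]. We now show that an arbitrarily weak potential can produce one at any filling.

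*For $|\mu|<4$ and $\epsilon>0$ there is a periodic potential $V_D$ on $\mathbb Z^2$ with $|V_D|\le\epsilon$ and the following properties. There are potentials $W_m$ of the same period, defined for small $m\ge0$, with $|W_m|\le Cm$. The Bloch matrices of $h_m=T+V_D+W_m-\mu$ satisfy*

$$
\|h_m(k)^{-1}\|\le\frac{C}{m+{\rm dist}(k,\pm k_D)} \tag{11}
$$

*for some $k_D$, and $h_D:=h_{m=0}$ has a zero mode at $k_D$.*

It suffices to obtain $|V_D|\le10\epsilon$ for small $\epsilon$.

*Step 1: an insulator.* This step adapts the thin-spectrum constructions of Avila [14] and of Damanik, Fillman and Gorodetski [15].

In one dimension, a potential $\epsilon/2$ on every $q$th site splits the double eigenvalues $-2\cos(\pi j/q)$, $0<j<q$, and opens a gap next to each. Taking $q$ large and adding a small constant, we can put any given energy outside the spectrum of a periodic potential bounded by $\epsilon$. By compactness, finitely many such potentials suffice to put each energy in $[-3,3]$ at distance at least $\gamma>0$ from one of their spectra.

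Join segments of length $\nu$ of these potentials into one cell of a potential $v$, with period $p=O(\nu)$. By the Combes–Thomas bound, each normalized Bloch function of $v$ is $O(e^{-c\nu})$ at the middle of one segment. The group velocity equals the current through any bond, so every band has width $O(e^{-c\nu})$.

Let $\sigma$ be this spectrum. The operator $H_0=T+v(r_1)+v(r_2)$ has spectrum $\sigma+\sigma$, of measure $O(p^2e^{-c\nu})<\epsilon$ for large $\nu$. This spectrum also comes within $2\epsilon$ of every point of $[-4,4]$. It therefore has a gap whose upper end $E_0$ lies within $5\epsilon$ of $\mu$.

*Step 2: its Green's function.* In any decomposition $E_0=E_a+E_b$ with $E_a,E_b\in\sigma$, both terms must be lower ends of components of $\sigma$. By one dimensional Floquet theory, each is a simple, nondegenerate band minimum $E_a+\alpha_aq^2+\dots$ at Bloch phase $0$ or $\pi$. Call its eigenfunction $\phi_a$. There are finitely many such pairs $j=(a,b)$.

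Take one pair. Some site $i_0$ has $\phi_a(i_0)\phi_b(i_0)\ne0$. Otherwise, since neither function vanishes at two consecutive sites, their zeros would alternate. The eigenvalue equations would then force $v$ to have period two, which is impossible because $\sigma$ is thin.

Put $r_0=(i_0,i_0)$ and $E'=E_0-\rho^2/M^2$, with $M$ even. For $n\in\mathbb Z^2$ define

$$
G(n)=\langle r_0|(H_0-E')^{-1}|r_0+pMn\rangle .
$$

This function is real, even, and symmetric under $n_1\leftrightarrow n_2$.

In its Bloch integral, isolate the minima $k_j$ with smooth cutoffs. The smooth remainder contributes $O((M|n|)^{-4})$ for $n\neq0$. Near $k_j$ substitute $k=k_j+q/M$. The integrand becomes $e^{iq\cdot n}$ times a function that tends to a multiple of $(\alpha_aq_1^2+\alpha_bq_2^2+\rho^2)^{-1}$. The fourth derivatives of this function are $O((1+|q|)^{-6})$ uniformly in $M$. Integrating by parts four times and using dominated convergence gives

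$$
\sup_{n\ne0}|n|^4\,\Big|G(n)-\sum_jc_jK_0(\rho|n|_j)\Big|\to0\quad(M\to\infty),\qquad |n|_j^2=\frac{n_1^2}{\alpha_a}+\frac{n_2^2}{\alpha_b}. \tag{12}
$$

Here $K_0$ is the Bessel function and $c_j\propto\phi_a(i_0)^2\phi_b(i_0)^2$. The $c_j$ are nonnegative, not all zero, and symmetric under $a\leftrightarrow b$. The same integral shows that $G(0)\to+\infty$ logarithmically.

Let $\alpha$ be the largest curvature among terms with $c_j>0$. The limit of $G_1:=G(1,0)=G(0,1)$ is at least $cK_0(\rho/\sqrt\alpha)$. All contributing terms have $|n|_j\ge|n|/\sqrt\alpha$. Choosing first $\rho$ and then $M$ large, we can therefore make

$$
G_1^{-1}\sum_{|n|>1}(1+|n|)\,|G(n)|
$$

as small as we please, with $G(0)$ as large as we please.

*Step 3: a brick wall of defects.* Let $\mathcal B\subset\mathbb Z^2$ consist of the four sites $(0,0),(1,0),(2,0),(3,0)$, labeled 1 to 4, and their translates by the lattice generated by $(3,1)$ and $(3,-1)$. It is a set of vertical chains joined by two-site rungs.

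Its nearest-neighbor Bloch matrix has entries 1 on the bonds 12, 23 and 34. The 14 entry is $z=e^{ik_1}+e^{ik_2}$, where $k_1,k_2$ are the Bloch phases. Eliminating sites 2 and 3 leaves an off-diagonal $2\times2$ matrix with entry $z-1$. This entry has exactly two zeros, $k=\pm(\pi/3,-\pi/3)$, both nondegenerate.

For $n\in\mathcal B$, add to $H_0$ a potential $w_n$ at the site $r_0+pMn$, where

$$
1/w_n=-G(0)+G_1y_n,\qquad y_1=s+m,\quad y_4=s-m,\quad y_2=y_3=0 .
$$

For large $M$ we have $|w_n|\le\epsilon$, and $w$ depends smoothly on $m$. By the resolvent identity, the inverse of $H_0+w-E'$ at each $k$ is bounded by $C(1+\|\Gamma(k)^{-1}\|)$, where $\Gamma=w^{-1}+G|_{\mathcal B}$. A null vector of $\Gamma(k)$ gives a zero mode.

By Step 2, $\Gamma/G_1$ is the nearest-neighbor matrix of $\mathcal B$, plus $y$, plus a perturbation that is small together with its $k$ derivatives. The perturbation is real in position space and invariant under $n\to(3,0)-n$. Eliminating sites 2 and 3 therefore gives

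$$
\begin{pmatrix}A(k)+s+m&B(k)\\ B(k)^*&A(k)+s-m\end{pmatrix}. \tag{13}
$$

Here $A$ is real, even and $C^1$-small, while $B(k)=B(-k)^*$ is $C^1$-close to $z-1$. So $B$ has exactly two zeros $\pm k_D$, and $|B|\ge c\,{\rm dist}(k,\pm k_D)$.

Choose $s=-A(k_D)$. Then $|A+s|\le|B|/2$, and both eigenvalues of (13) have modulus at least $\frac12\sqrt{m^2+|B|^2}$. This proves (11), with $V_D=v(r_1)+v(r_2)+w|_{m=0}+\mu-E'$ and $W_m=w-w|_{m=0}$.

#### 4. The gap parameter in a Dirac region

Integrating (11) over $k$ gives

$$
[(h_D^2+\omega^2)^{-1}]_{rr}\le\Lambda(\omega)^2:=C\min\{\ln(2+1/\omega),\,\omega^{-2}\}. \tag{14}
$$

The function $\Lambda^2$ is integrable on $(0,\infty)$. For small $\eta>0$, define a smoothed sign function

$$
s_\eta(y)=\frac2\pi\int_0^\infty\frac{y\,d\omega}{y^2+\max(\omega,\eta)^2},\qquad |s_\eta|\le1,\qquad|{\rm sgn}\,y-s_\eta(y)|\le\frac{\eta^2}{y^2+\eta^2}. \tag{15}
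$$

The last bound is the inequality $\vartheta-\sin\vartheta\cos\vartheta\le\frac\pi2\sin^2\vartheta$ with $\vartheta=\arctan(\eta/|y|)$.

Let $h_*$ differ from $h_D$ by any potential bounded by $\eta$, and put $H_*=h_*\tau_3$. Set $U_r=\frac J2s_\eta(h_*)_{rr}$ if the Hartree shift is included, and $U_r=0$ otherwise. Suppose that on a square of radius $\ell_\eta=C_2\eta^{-1}\ln^2(1/\eta)$ the impurity potential satisfies

$$
|V_r-\mu+U_r-(h_*)_{rr}|\le\eta^2 . \tag{16}
$$

On this square write $H=H_*+\Phi$, where $\Phi_r$ is a $2\times2$ matrix containing $\Delta_r$.

*There is a $J_*>0$, depending only on $h_D$, such that for $J<J_*$ every solution, with or without the Hartree shift, obeys*

$$
\|\Phi_r\|\le C\eta^2\ln(1/\eta)\quad\text{on the square of radius }\ell_\eta/2, \tag{17}
$$

*whatever the potential outside.*

To prove this, note that self-consistency and (16) give

$$
\|\Phi_r\|\le\tfrac J2\,\|[{\rm sgn}H-s_\eta(H_*)]_{rr}\|+\eta^2 . \tag{18}
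$$

In particular $\|\Phi_r\|\le1$ if $J\le1/2$. Suppose that $\|\Phi\|\le D\le1$ within distance $d=C_1\eta^{-1}\ln(1/\eta)$ of $r$. Let $e$ be a unit Nambu vector at $r$, and put $R_*=(H_*-i\omega)^{-1}$.

For $\omega\ge\eta$, Eq. (14) and the resolvent identity give $\|R_*e\|\le2\Lambda$. Truncate $R_*e$ at distance $d-1$, and call the result $\varphi$. Then

$$
Re=\varphi-R(\Phi\varphi+\zeta),
$$

where $\zeta$ is the boundary term of the truncation. For large $C_1$, the Combes–Thomas bound gives $\|\zeta\|\le\eta^4/\omega\le C\eta^3\Lambda$. Consequently, for $\omega\ge\eta':=\eta+D$,

$$
\|Re\|\le C\Lambda,\qquad\|(R-R_*)_{rr}\|\le C(D+\eta^3)\Lambda^2 .
$$

The second bound uses the first, applied to $R^\dagger$.

Now split the matrix in (18) into three parts:

$$
({\rm sgn}-s_{\eta'})(H)+[s_{\eta'}(H)-s_{\eta'}(H_*)]+(s_{\eta'}-s_\eta)(H_*).
$$

The $rr$ block of the middle part is at most $C(D+\eta^3)\int_0^\infty\Lambda^2d\omega$. By (15), those of the other two are at most

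$$
C\eta'^2\Lambda(\eta')^2+C\eta^2\Lambda(\eta)^2\le C[D+\eta^2\ln(1/\eta)] .
$$

Hence $\|\Phi_r\|\le C_0JD+C\eta^2\ln(1/\eta)$, with $C_0$ depending only on $h_D$.

Take $J_*\le\min(1/2,\,1/(2C_0))$. Each use of this estimate halves $D$, up to the additive term, and reduces the radius by $d$. After $\lceil2\log_2(1/\eta)\rceil$ steps we reach (17), provided $C_2$ is large enough.

### B. Density of states

Our results are as follows.

**(a)** Under (A), for every $J>0$, stable solutions satisfy $\mathcal N(E)\le2e^{-c/E}$ for small $E$.

**(b)** Under (B), for $0<J<J_*$, all solutions satisfy the lower bound in (3), with or without the Hartree shift. The threshold $J_*$ does not depend on the impurity concentration.

**(c)** For unitary scatterers ($V_0=\infty$, $V_1=0$) at half filling, let $0<x<1$ and $0<J\le3/2$. Then solutions with $\Delta\ge0$ satisfy $\liminf_{L\to\infty}\mathcal N(E)>0$ for every $E>0$.

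**(d)** Every stable solution has $E_n^2\ge J^2/4-\max_r(h^2)_{rr}$. For the scatterers of (c) with $J>4$, the gap is therefore at least $\sqrt{J^2/4-4}$ at every $x$.

Statements (a) and (b) together give (3).

#### 1. Derivation of (a)

Stability limits how concentrated a low-energy state can be. Keep only the term $m=n$ in (8), and take $f_r=|\Psi_n(r)|^2$. This gives

$$
|E_n|\ge\frac J2\sum_r|\Psi_n(r)|^4 . \tag{19}
$$

Ref. [4] obtained the corresponding equality as an approximation at strong disorder. As an inequality it holds for any potential.

We need a version of (19) for spectral projections. Let $P$ project onto energies in $(0,\varepsilon]$, and let $1_S$ be the indicator of a set $S$. Taking $f=1_S$ in (8) gives

$$
\|1_SP1_S\|^2\le{\rm Tr}(1_SP1_SP)\le2\varepsilon|S|/J .
$$

The same holds for negative energies. Now use $(y^2+\omega^2)^{-1/2}=\int_{|y|}^\infty\varepsilon(\varepsilon^2+\omega^2)^{-3/2}d\varepsilon$, and set $\omega=E$. For $|S|\le n_0$,

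$$
\|1_SR1_S\|\le\|1_S(H^2+E^2)^{-1/2}1_S\|\le a:=C\sqrt{n_0/(JE)} . \tag{20}
$$

By (5) we also have $\|1_SR\Delta^{1/2}\|^2\le a$.

We may assume $\delta\le1$. Choose $n_0=cJ\delta^4/E$ so that $aE\le\delta^2/256$. Call a connected cluster of bad blocks *small* if it has at most $n_0$ sites, and *large* otherwise.

Let $\Psi$ be a normalized eigenvector with energy $|E_n|\le E$. By (6), its weight on the sites where $\Delta\ge\delta$ is at most $E/\delta$. For a small cluster $S$,

$$
1_S\Psi=1_SR\,[(E_n-iE)1_S\Psi+\xi_S],\qquad\xi_S=[H,1_S]\Psi .
$$

The vector $\xi_S$ involves only the bonds leaving $S$. By (10), $\Delta\ge\delta$ at both ends of each such bond. Therefore

$$
\|1_S\Psi\|\le\sqrt2\,aE\,\|1_S\Psi\|+\sqrt{a/\delta}\,\|\xi_S\|,\qquad\sum_S\|\xi_S\|^2\le16E/\delta .
$$

The total weight of $\Psi$ on small clusters is thus at most $64aE/\delta^2\le1/4$. For $E\le\delta/4$, its weight on good blocks is also at most $1/4$. So at least half of its weight lies on large clusters.

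Summing over eigenvectors, the number of eigenvalues in $[-E,E]$ is at most four times the number of sites in large clusters. A large cluster contains at least $k=n_0/(4\ell^2)$ blocks. Counting connected sets of blocks, a given site belongs to one with probability at most $(Cp_b)^k\le e^{-k}$. Since $k\ge c/E$, this proves (a).

#### 2. Derivation of (b)

Construct $h_m$ as in Sec. II A 3, for the chemical potential $\mu-u\lambda_0$. We first bind an exact zero mode inside its gap.

Let $S$ be a square of radius $1/m$. Multiplying the zero-energy Bloch wave of $h_D$ by a smooth cutoff gives a vector $\varphi$ such that $\varphi$ and $h_m\varphi$ are supported in $S$, and $\|h_m\varphi\|\le Cm\|\varphi\|$. It follows that $\|1_Sh_m^{-1}1_S\|\ge1/(Cm)$.

This self-adjoint matrix therefore has an eigenvalue $1/w$ with $|w|\le Cm$. If $f$ is the eigenvector, then $\psi=h_m^{-1}f$ is a zero mode of

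$$
h_*=h_m-w1_S .
$$

Take $m=c\eta$, so that $\|h_*-h_D\|\le\eta$. By (11), $h_m$ has a gap of order $m$, so $\psi$ decays at a rate $c\eta$ outside $S$. Truncating $\psi$ inside radius $\ell_\eta/2$ causes a relative error below $\eta^2$.

Wherever (16) holds, Eq. (17) then provides a vector $\Psi=(\psi_{\rm trunc},0)$ with

$$
\|H\Psi\|\le E\|\Psi\|,\qquad E=C\eta^2\ln(1/\eta). \tag{21}
$$

For disjoint squares, the vectors $\Psi$ have disjoint supports, and so do the vectors $H\Psi$. By the min-max principle, each such square contributes an eigenvalue in $[-E,E]$.

It remains to find the probability of (16). The required potential differs from $u\lambda_0$ by at most $\epsilon+\eta+J/2$. The map $\lambda\mapsto V$ in (1) has an inverse of norm at most $(|V_0|-4|V_1|)^{-1}$ on bounded functions. For small $\epsilon$ and $J_*$, the required strengths therefore lie well inside the interval allowed by (B).

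Fixing each of $O(\ell_\eta^2)$ strengths to within $c\eta^2$ has probability at least $(c\eta^2)^{C\ell_\eta^2}$. Hence

$$
\mathcal N(E)\ge c\,\ell_\eta^{-2}\exp[-C\eta^{-2}\ln^5(1/\eta)] .
$$

By (21), $\eta^{-2}\le C\ln(1/E)/E$, and (b) follows.

#### 3. Derivation of (c)

Unitary scatterers delete sites, and half filling of the remaining sites means $\mu=0$. Sublattice symmetry then makes the Hartree shift vanish. With positive probability, the vacancies in any given square leave exactly the brick wall $\mathcal B$.

Eq. (2) can be written as $\Delta_r=\frac J\pi\int_0^\infty F_{rr}\,d\omega$, where block inversion of $H-i\omega$ gives

$$
F=[\Delta+(h+i\omega)\Delta^{-1}(h-i\omega)]^{-1}.
$$

Dropping either positive term gives

$$
F_{rr}\le\min\{1/\Delta_r,\ (g\Delta g^\dagger)_{rr}\},
$$

and this extends by continuity to all $\Delta\ge0$.

Consider any sequence of solutions containing growing brick-wall squares. Along a subsequence, $\Delta$ converges at each site to some $\Delta^\infty$. Dominated convergence at sites with $\Delta^\infty_r>0$ gives

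$$
\Delta^\infty_r\le\tfrac J2\,(|h_{\mathcal B}|^{-1})_{rr}\,\sup\Delta^\infty , \tag{22}
$$

where $h_{\mathcal B}$ is the hopping matrix of $\mathcal B$. We show that $(|h_{\mathcal B}|^{-1})_{rr}<4/3$.

Up to an overall sign, the Bloch block joining sites $(1,3)$ to sites $(4,2)$ is $Q=\begin{pmatrix}z&1\\1&1\end{pmatrix}$. Put $f=|z|$ and $d=|z-1|$. The diagonal entries of $(QQ^\dagger)^{-1/2}$ are

$$
\frac{2+d}{d\sqrt{f^2+3+2d}}\qquad\text{and}\qquad\frac{f^2+1+d}{d\sqrt{f^2+3+2d}} . \tag{23}
$$

We need their averages over $k$; sites 4 and 2 follow by inversion symmetry. The variable $d$ is the length of a sum of three independent random unit vectors, for which [16]

$$
\langle1/d\rangle=\frac{3\cdot2^{1/3}}{16\pi^4}\,\Gamma(1/3)^6<0.897 .
$$

Since $f\ge|1-d|$, the first entry of (23) is at most $\sqrt2/d$. Its average is below $1.27$.

The second entry is concave in $f^2$. The squared lengths of the three pair sums add up to $3+d^2$, so the conditional mean of $f^2$ given $d$ is $1+d^2/3$. For $0\le d\le3$,

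$$
\frac{2+d+d^2/3}{\sqrt{4+2d+d^2/3}}\le1+\frac{5d}{12}.
$$

Indeed, after clearing the denominator, the difference of the squares is $d\,(\frac43+\frac{13}{36}d-\frac1{24}d^2-\frac{23}{432}d^3)$. The bracket is concave and positive at both endpoints. By Jensen's inequality, the average of the second entry is below $0.897+5/12<4/3$.

For $J\le3/2$, Eq. (22) now forces $\Delta^\infty=0$. Thus $\Delta$ tends to zero on any fixed central region as the brick-wall square grows, uniformly in the outside configuration.

Given $E>0$, choose a truncated Dirac Bloch wave with $\|h_{\mathcal B}\varphi\|\le\frac E2\|\varphi\|$. Then choose the square so large that $\Delta\le E/2$ on the support of $\varphi$. Each such square contributes an eigenvalue in $[-E,E]$, and these squares have positive density. This proves (c).

#### 4. Derivation of (d)

On each connected component of the lattice, $\Delta$ is either positive or identically zero, by (7). In the first case, (7) gives $\sum_{r'}K_{rr'}\le1/J$ at the site where $\Delta$ is smallest. In the second, $K\le1/J$ gives the same bound at some site. By Jensen's inequality,

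$$
\sum_{r'}K_{rr'}=\tfrac14{\rm tr}(|H|^{-1})_{rr}\ge\tfrac12[(h^2)_{rr}+\Delta_r^2]^{-1/2}.
$$

So $\min\Delta^2\ge J^2/4-\max_r(h^2)_{rr}$, and (6) gives (d).

## III. Conclusion

For continuously distributed impurity strengths and weak coupling, the self-consistent s-wave state is a gapless superconductor at every concentration. Its integrated density of states obeys

$$
\frac{\ln|\ln\mathcal N(E)|}{\ln(1/E)}\to1\qquad(E\to0),
$$

with the thermodynamic limit taken first. This answers the two questions left open in Ref. [3]: the tail exists, and the hard gap does not persist at weak coupling. The exponent comes from the interaction. By (19), a state of energy $E$ must occupy at least $J/2E$ sites, and Dirac regions attain this size up to logarithms.

The results also correct the threshold reported in Ref. [2]. A uniform gap parameter gives $H^2=h^2+\bar\Delta^2$ [10], so that approximation cannot close the gap while $\bar\Delta>0$. Full self-consistency does close it, and in cases (b) and (c) the critical concentration is $x_c=0$. Case (c) includes half filling with $J=1.5$, a choice used in Ref. [2], in the unitary limit.

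The results have the following limits:

- They concern mean field theory with on-site pairing, and say nothing about d-wave states.
- The threshold $J_*$ in (b) is not explicit, and may be very small for weak disorder.
- For impurities of a single finite strength we have proved only the upper bound in (3).
- With the Hartree shift we have proved only the lower bound in (3).
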